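\documentclass[11pt]{article}
\usepackage[T2A,T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd,graphicx,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\new}{\mathord{\reflectbox{\ensuremath{\mathsf N}}}}
\newcommand{\wen}{\text{\usefont{T2A}{cmss}{m}{n}\CYREREV}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
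\newcommand{\MAV}[1]{\ensuremath{\mathsf{MAV}{#1}}}

\title{Cut Elimination for Higher-Order Non-Commutative Logic\\
with De Morgan Dual Nominal Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper establishes cut elimination for a higher-order system in the calculus of structures, named \MAV{\omega}. The system combines the self-dual non-commutative operator \emph{seq} with additives, exponentials, quantifiers at all predicate types, and the dual nominal quantifiers `new' and `wen'. It extends the first-order system \MAV{1} of Horne, Tiu, Aman and Ciobanu, who left the second-order case open. We first show that the cut elimination theorem published for \MAV{1} is false as stated: linear implication in \MAV{1} is not transitive. We repair the system by letting the witness of an existential quantifier contain newly bound names. The repaired first-order system proves exactly the theorems of \MAV{1} with cut, and it is decidable in the absence of function symbols. With the same repair, cut and all co-rules are admissible at first order, at second order and at all higher orders, with or without exponentials. The proof uses a model built from finitely supported sets of formulae, and needs no measure on proofs.
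\end{abstract}

\section{Introduction}

This paper studies quantifiers in logics where processes are embedded directly as formulae. Such logics descend from Guglielmi's system \textsf{BV}~\cite{Guglielmi}, in which \emph{par} models parallel composition and a self-dual operator \emph{seq} models sequential composition. They are presented in the calculus of structures, since \textsf{BV} needs rules that apply at any depth~\cite{Tiu}. Adding exponentials gives \textsf{NEL}~\cite{NEL}, and adding additives gives \textsf{MAV}~\cite{Horne}. Horne, Tiu, Aman and Ciobanu~\cite{HTAC} extend \textsf{MAV} to a system \MAV{1}, with first-order quantifiers and with dual nominal quantifiers $\new$ (`new') and $\wen$ (`wen') for private names.

The main theorem of~\cite{HTAC} states that cut is admissible in \MAV{1}. Its proof, by \emph{splitting}, uses a measure of size that is invariant under substitution. No such invariance is available when formulae are substituted for variables. Cut elimination for a second-order extension, which is wanted for modelling infinite processes, is therefore posed there as an open problem.

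We solve this problem, and find on the way that the first-order theorem needs correcting. The results are as follows.
\begin{itemize}
\item Cut is not admissible in \MAV{1} (Theorem~\ref{thm:counter}). The counterexample has four predicate symbols and no additives.
\item After one rule is strengthened, cut and all co-rules are admissible at every order, with or without exponentials (Theorem~\ref{thm:cut}). This is the main result.
\item At first order, the strengthened system proves exactly what \MAV{1} proves with cut (Corollary~\ref{cor:first}). Without function symbols it is decidable (Proposition~\ref{prop:decide}).
\end{itemize}

The closest work since~\cite{HTAC} is by Atkey and Kokke~\cite{AK}. They prove cut elimination semantically for the propositional systems \textsf{BV} and \textsf{MAV}, with extensions to additive units and to \textsf{NEL}. We take from them the use of ideals of formulae, followed by the Chu construction~\cite{Barr} with \emph{seq} acting componentwise. We handle impredicativity by pairing terms with possible values, an idea of Takahashi~\cite{Takahashi} and Prawitz~\cite{Prawitz} that Okada~\cite{Okada} developed for Girard's phase semantics~\cite{Girard}. Variables are handled by nominal sets~\cite{Pitts}; quantifiers appear as limits in nominal posets in Gabbay's work~\cite{Gabbay}. The new technical ingredients are the interpretation of $\new$ and $\wen$ (Lemma~\ref{lem:nominal}) and the control of fresh names on which it depends (Lemma~\ref{lem:capture}).

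Other related results concern different logics. Stra{\ss}burger~\cite{MLL2} treats second-order multiplicative linear logic in the calculus of structures, without \emph{seq}. Roversi~\cite{Roversi} adds a self-dual name binder to \textsf{BV}. The first-order sequent calculus \textsf{PiL}~\cite{AMM,AM} has dual nominal quantifiers and enjoys cut elimination, but it replaces \emph{seq} by a weaker, non-associative operator. We know of no earlier cut elimination result for an impredicative extension of \textsf{BV}.

\textbf{Outline.}
Section~\ref{sec:counter} recalls \MAV{1} and gives the counterexample. Section~\ref{sec:system} defines \MAV{\omega}, states cut elimination and draws consequences. Sections~\ref{sec:ideals} and~\ref{sec:candidates} build the model and prove the theorem. Section~\ref{sec:decide} treats decidability.

\section{Why not the established rule for existential quantifiers?}
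\label{sec:counter}

\subsection{The first-order system \MAV{1}}

Atoms $\alpha$ are predicate symbols applied to first-order terms. Formulae, taken up to renaming of bound variables, are given by
\[
P ::= \circ \mid \alpha \mid \co\alpha \mid P\parr P \mid P\otimes P \mid P\seq P \mid P\with P \mid P\oplus P
\mid \forall x.P \mid \exists x.P \mid \new x.P \mid \wen x.P .
\]
Quantifiers bind more tightly than binary operators. Throughout, $\Theta$ ranges over $\{\new,\wen\}$, and $x\fr P$ means that $x$ is not free in $P$. The negation $\co P$ is defined by de Morgan's laws. They exchange $\alpha$ with $\co\alpha$, $\parr$ with $\otimes$, $\with$ with $\oplus$, $\forall$ with $\exists$, and $\new$ with $\wen$, while $\co\circ=\circ$ and $\co{P\seq Q}=\co P\seq\co Q$. We write $P\multimap Q$ for $\co P\parr Q$.

The congruence $\equiv$ makes $\parr$, $\otimes$ and $\seq$ associative with unit $\circ$, and makes $\parr$ and $\otimes$ commutative. It also includes \emph{equivariance}: $\Theta x.\Theta y.P\equiv\Theta y.\Theta x.P$.

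\begin{figure}[t]
\small
\[
\begin{array}{ll}
\co\alpha\parr\alpha\to\circ & \text{atomic interaction}\\
P\parr(Q\otimes S)\to(P\parr Q)\otimes S & \text{switch}\\
(P\seq Q)\parr(U\seq V)\to(P\parr U)\seq(Q\parr V) & \text{sequence}\\[4pt]
(P\with Q)\parr S\to(P\parr S)\with(Q\parr S) & \text{external}\\
(P\seq Q)\with(U\seq V)\to(P\with U)\seq(Q\with V) & \text{medial}\\
\circ\with\circ\to\circ\qquad P\oplus Q\to P\qquad P\oplus Q\to Q & \text{tidy, left, right}\\[4pt]
\forall x.P\parr R\to\forall x.(P\parr R)\qquad \forall x.\circ\to\circ & \text{extrude1, tidy1}\\
\forall x.(P\seq Q)\to\forall x.P\seq\forall x.Q & \text{medial1}\\
\exists x.P\to P\{t/x\} & \text{select1}\\[4pt]
\new x.P\parr R\to\new x.(P\parr R)\qquad \new x.\circ\to\circ & \text{extrude new, tidy name}\\
\new x.(P\seq Q)\to\new x.P\seq\new x.Q & \text{medial new}\\
\new x.P\parr\wen x.Q\to\new x.(P\parr Q)\qquad \wen x.P\to\new x.P & \text{close, fresh}\\
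\new x.\wen y.P\to\wen y.\new x.P\qquad \forall x.\Theta y.P\to\Theta y.\forall x.P & \text{new wen, all name}\\
\wen x.P\odot\wen x.Q\to\wen x.(P\odot Q) & \text{suspend}\\
\wen x.P\odot R\to\wen x.(P\odot R)\qquad R\odot\wen x.P\to\wen x.(R\odot P) & \text{left wen, right wen}\\
\Theta x.P\with\Theta x.Q\to\Theta x.(P\with Q) & \text{with name}\\
\Theta x.P\with R\to\Theta x.(P\with R)\qquad R\with\Theta x.P\to\Theta x.(R\with P) & \text{left name, right name}
\end{array}
\]
\caption{The rules of \MAV{1}~\cite{HTAC}, where $\odot\in\{\parr,\seq\}$ and $x\fr R$. Arrows point from conclusion to premise.}
\label{fig:rules}
\end{figure}

The rules are in Figure~\ref{fig:rules}. We write $P\to Q$ for a rule with \emph{conclusion} $P$ and \emph{premise} $Q$. A derivation $P\to^*Q$ is a sequence of uses of $\equiv$ and of rules, each applied in an arbitrary context $\mathcal C\{\,\}$. A formula is provable, written $\vdash P$, if $P\to^*\circ$. A direct induction on $P$ gives \emph{reflexivity}, $\vdash\co P\parr P$~\cite{HTAC}.

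We call the following instances \emph{degenerate}:
\begin{itemize}
\item \emph{medial} with $P\equiv U\equiv\circ$ or $Q\equiv V\equiv\circ$;
\item \emph{medial1} and \emph{medial new} with $P\equiv\circ$ or $Q\equiv\circ$;
\item \emph{extrude new} with $P\equiv\circ$.
\end{itemize}
Up to congruence, the side conditions of~\cite{HTAC} forbid these instances, and otherwise forbid only steps between congruent formulae. We also forbid degenerate instances unless we say otherwise.

\subsection{A cut that cannot be eliminated}

The cut elimination theorem of~\cite{HTAC} asserts that $\vdash\mathcal C\{P\otimes\co P\}$ implies $\vdash\mathcal C\{\circ\}$. Take unary predicate symbols $a,b,c,d$, and put
\begin{align*}
L&=\forall x.(a(x)\seq b(x))\otimes\forall x.(c(x)\seq d(x)),\\
M&=(\wen x.a(x)\seq\wen x.b(x))\otimes(\wen x.c(x)\seq\wen x.d(x)),\\
N&=(\wen x.a(x)\otimes\wen x.c(x))\seq(\wen x.b(x)\otimes\wen x.d(x)).
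\end{align*}

\begin{theorem}\label{thm:counter}
In \MAV{1}, the formulae $L\multimap M$, $M\multimap N$ and $\co L\parr(M\otimes\co M)\parr N$ are provable. The formula $L\multimap N$ is not provable, even if degenerate instances are allowed.
\end{theorem}

\begin{proof}
By \emph{suspend}, \emph{fresh}, \emph{extrude new} and \emph{select1},
\[
\exists x.(\co{a(x)}\seq\co{b(x)})\parr(\wen x.a(x)\seq\wen x.b(x))
\to^*\new x.\bigl((\co{a(x)}\seq\co{b(x)})\parr(a(x)\seq b(x))\bigr),
\]
and the right side is provable by reflexivity and \emph{tidy name}. The same holds for $c$ and $d$, so two uses of \emph{switch} give $\vdash L\multimap M$. Two uses of \emph{sequence}, followed by reflexivity, give $\vdash M\multimap N$. Two uses of \emph{switch} reduce the third formula to $(\co L\parr M)\otimes(\co M\parr N)$.

Now suppose that $\co L\parr N$ has a proof. No additive and no $\forall$ occurs in it, so literals are never copied and only \emph{atomic interaction} removes them. We can thus follow the eight literals $a,\co a,\dots,d,\co d$ through the proof. Let $G_0=\co L\parr N,G_1,\dots,G_k$ be its formulae up to the conclusion of the first \emph{atomic interaction}.

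Given two nodes of a syntax tree, neither an ancestor of the other, their \emph{relation} is the operator at their least common ancestor. Only \emph{switch} and \emph{sequence} can change the relation of two literals, and they change it only if it is $\parr$ in the conclusion. Hence in every $G_i$ complementary literals are related by $\parr$, since they must eventually interact. Also, each of $a,c$ stays related by $\seq$ to each of $b,d$.

\emph{Claim 1. In each $G_i$, every nominal binder is related by $\otimes$ to one of $a,b,c,d$.}
Call such a literal a guard of the binder. The claim holds in $G_0$ and is preserved by $\equiv$. In a rule step, a binder that lies in the context, or in the instance of a schematic formula, keeps its guard. If a rule of Figure~\ref{fig:rules} displays a nominal binder in its premise, then it displays one in its conclusion, and it displays no $\otimes$. A guard of the latter binder therefore lies outside the rewritten subformula, and so guards every binder inside it.

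\emph{Claim 2. In no $G_i$ does a nominal binder have both $\co a$ and $\co b$ in its scope, or both $\co c$ and $\co d$.}
By symmetry, consider $\co a$ and $\co b$. By Claim~1 there would be a subformula $X\otimes Y$, up to commutativity, with the binder in $X$ and a guard $\ell$ in $Y$. Complementary literals are related by $\parr$, so $\ell$ is $c$ or $d$. Let $\ell'=b$ if $\ell=c$, and $\ell'=a$ if $\ell=d$. Then $\ell'$ is related by $\seq$ to $\ell$, so it is not in $X$. It is related by $\parr$ to its complement, which is in $X$, so it is not in $Y$. But a literal outside $X\otimes Y$ has the same relation to all literals inside, which is a contradiction.

By symmetry, assume that the first interaction involves $a$ or $b$. The arguments of $a$ and $b$ are always nominally bound variables. So there is a least $i\le k$ such that in $G_i$ the argument of $\co a$ or of $\co b$ contains a nominally bound variable, and $i>0$. No rule captures a variable or divides the scope of an $\exists$. Hence, before $G_i$, the literals $\co a$ and $\co b$ have the same argument, and each variable of it is free or is bound by a single $\exists$ above both. The step to $G_i$ must therefore be \emph{select1} on such an $\exists$, with a witness containing a variable bound by a nominal binder of the context. That binder has both $\co a$ and $\co b$ in its scope, contrary to Claim~2.
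\end{proof}

The error in~\cite{HTAC} lies in the clause for \emph{seq} of the Core Splitting Lemma. Applied to the left side of the derivation displayed above, that clause would require $\vdash\wen x.a(x)\parr\co{a(t)}$ for some term $t$, which fails. In its case for \emph{suspend}, the published proof assumes that a variable fresh for the conclusion of a derivation is also fresh for the premise. The rule \emph{select1} violates this assumption. Our repair allows a variable introduced by that rule to be bound at once.

\section{Introducing a Higher-Order Proof System}
\label{sec:system}

\subsection{The syntax and inference rules}

Types are $\iota$, for individuals, and the predicate types $\tau_1\to\dots\to\tau_n\to o$, where $n\ge0$ and the $\tau_i$ are types. Fix a set $\mathcal T$ of types that contains $\iota$, and that contains $\sigma$ and $\tau$ whenever it contains $\sigma\to\tau$. Each type in $\mathcal T$ has infinitely many variables.

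Terms are simply typed $\lambda$-terms, all of whose subterms have types in $\mathcal T\cup\{o\}$. They are built from variables by application, abstraction, the first-order constant, function and predicate symbols, negation, the operators and quantifiers of \MAV{1}, and optionally the dual exponentials $\oc P$ and $\wn P$. All four quantifiers may bind a variable of any type in $\mathcal T$. Formulae are the terms of type $o$. The terms of type $\iota$ are just the first-order terms.

As usual, we identify terms up to $\alpha\beta\eta$-conversion and de Morgan's laws, including $\co{\co P}=P$. A term is represented by its long $\beta$-normal form with negations pushed to the atoms, and its free variables are those of this representative. An atom is now a formula $p(t_1,\dots,t_n)$, or a formula $x\,t_1\cdots t_n$ with $x$ a variable. The hole of a context may lie under any operator, exponential or quantifier, but not under a negation or inside an atom. Both $\equiv$ and the rules apply in such contexts.

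\begin{definition}\label{def:system}
The rules are those of Figure~\ref{fig:rules}, for variables of all types in $\mathcal T$, with \emph{select1} replaced by
\[
\exists x.P\to\wen z_1.\cdots\wen z_n.P\{t/x\}\qquad\text{(select)}.
\]
Here $n\ge0$, and the $z_i$ are distinct variables that are free in $P\{t/x\}$ but not in $\exists x.P$. If exponentials are present, they have the rules of \textsf{NEL}~\cite{NEL}:
\[
\oc P\parr\wn Q\to\oc(P\parr Q),\qquad
\oc\circ\to\circ,\qquad
\wn P\to\circ,\qquad
\wn P\to\wn P\parr P,\qquad
\wn P\to\wn\wn P .
\]
\end{definition}

Each choice of $\mathcal T$, with or without exponentials, gives a \emph{system}. Without exponentials, $\mathcal T=\{\iota\}$ gives \MAV{1^+}, and adding the types $\iota\to\dots\to\iota\to o$ (including $o$) gives the second-order system \MAV{2}. Taking all types and exponentials gives \MAV{\omega}. From now on, $\vdash$ refers to an arbitrary fixed system.

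The case $n=0$ of \emph{select} is \emph{select1}. At first order and without function symbols, the only further case is $\exists x.P\to\wen x.P$. Together with \emph{fresh} and \emph{medial new}, it gives $\co L\to^*\co M$, and hence a proof of $L\multimap N$.

\subsection{The main theorem and its consequences}

The \emph{symmetric extension} of a system allows degenerate instances, and adds the rules
\[
\co P\parr P\to\circ\quad\text{(identity)},\qquad\qquad
\Theta x.R\to R\ \text{ for }x\fr R\quad\text{(vacuous)}.
\]
For every rule $P\to Q$ so far, it also adds the \emph{co-rule} $\co Q\to\co P$. The co-rule of \emph{identity} is \emph{cut}, $\circ\to P\otimes\co P$.

\begin{theorem}[Cut elimination]\label{thm:cut}
In every system of Definition~\ref{def:system}, a formula that is provable in the symmetric extension is provable in the system itself. In particular, in \MAV{1^+}, \MAV{2} and \MAV{\omega}, if $\vdash\mathcal C\{P\otimes\co P\}$ then $\vdash\mathcal C\{\circ\}$.
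\end{theorem}

The proof occupies Sections~\ref{sec:ideals} and~\ref{sec:candidates}. For the corollaries, note that a proof of $P\multimap Q$ yields the following derivation with one cut:
\begin{equation}\label{eq:use}
Q\to Q\parr(\co P\otimes P)\to(Q\parr\co P)\otimes P\to^*P .
\end{equation}

\begin{corollary}\label{cor:pre}
In every system, provable linear implication is reflexive, transitive and closed under contexts.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cut} we may work in the symmetric extension, where reflexivity is a rule. If $\vdash P\multimap Q$ and $\vdash Q\multimap S$, then \eqref{eq:use} gives $\co P\parr S\to^*\co P\parr Q\to^*\circ$. Likewise $\co{\mathcal C\{P\}}\parr\mathcal C\{Q\}\to^*\co{\mathcal C\{P\}}\parr\mathcal C\{P\}\to\circ$.
\end{proof}

The next corollary shows that the repair adds exactly the theorems that cut forces.

\begin{corollary}\label{cor:first}
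The following prove the same formulae: \MAV{1^+}; \MAV{1} with cut; and \MAV{1} with the equations $\Theta x.R\equiv R$ for $x\fr R$. Any such formula that contains no $\exists$ is already provable in \MAV{1}.
\end{corollary}

\begin{proof}
The second and third calculi are contained in the symmetric extension of \MAV{1^+}. By Theorem~\ref{thm:cut}, it remains to derive \emph{select} in each. Let $U=\wen\vec z.P\{t/x\}$ be its premise. In \MAV{1} we can prove $\co U\parr\exists x.P$ by \emph{extrude new}, \emph{select1}, reflexivity and \emph{tidy name}. So \eqref{eq:use} gives $\exists x.P\to^*U$ with cut. With the equations, $\exists x.P\equiv\wen\vec z.\exists x.P\to U$.

For the last assertion, no rule of \MAV{1^+} creates an $\exists$. A proof of a formula without $\exists$ therefore never uses \emph{select}.
\end{proof}

Recursive behaviour is available through the usual impredicative definition of fixed points, as in~\cite{BM}. Let $X$ be a variable of type $o$ that occurs in $F$ only as an unnegated atom, and never inside an argument. Write $F(S)$ for $F\{S/X\}$.

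\begin{corollary}
In a system with exponentials and with $o\in\mathcal T$, let $\nu=\exists X.(X\otimes\oc(X\multimap F))$. Then $\vdash\nu\multimap F(\nu)$ and $\vdash F(\nu)\multimap\nu$. Moreover, $\vdash S\multimap F(S)$ implies $\vdash S\multimap\nu$.
\end{corollary}

\begin{proof}
Work in the symmetric extension. For the last assertion, select $S$ as the witness.

Let $H=\wn(X\otimes\co F)$. We show $\vdash H\parr\co G\parr G(\nu)$ by induction on the subformula $G$ of $F$. For $G=X$, select $X$ and use \emph{identity}. If $X$ does not occur in $G$, discard $H$. In the other cases, decompose $\co G\parr G(\nu)$ as for reflexivity. The formula $H$ is copied at $\otimes$, $\parr$ and $\seq$, and distributed by \emph{external} at the additives. It is moved under quantifiers by the extrusion rules, and under $\oc$ by $\oc P\parr H\to\oc P\parr\wn H\to\oc(P\parr H)$. Now
\[
\co\nu\parr F(\nu)\to^*\forall X.\bigl(\co X\parr(X\otimes\co F)\parr H\parr F(\nu)\bigr)
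\to^*\forall X.\bigl(H\parr\co F\parr F(\nu)\bigr)\to^*\circ .
\]
Corollary~\ref{cor:pre} then gives $\vdash F(\nu)\multimap F(F(\nu))$, so $\vdash F(\nu)\multimap\nu$ by the last assertion.
\end{proof}

\section{Ideals of Formulae in Place of Splitting}
\label{sec:ideals}

Splitting analyses the formulae $R$ for which $P\parr R$ is provable. We work with whole sets of such formulae. The sets are closed under $\with$, $\forall$ and $\new$, which are the constructors of the killing contexts of~\cite{HTAC}.

\subsection{Derivations that keep track of fresh names}

A context is \emph{transparent} if its hole lies only under $\parr$, $\seq$, $\with$, $\forall$, $\new$ and $\wen$.

\begin{definition}
The relation $\red$ is the least preorder that contains $\equiv$ and the following steps, for every transparent context $\mathcal E$:
\begin{itemize}
\item $\mathcal E\{P\}\red\mathcal E\{Q\}$, where $P\to Q$ is an instance of a rule of the system at the root of $P$;
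\item $\mathcal E\{T\otimes Q\}\red\mathcal E\{Q\}$, where $\vdash T$.
\end{itemize}
\end{definition}

Thus $P\red Q$ implies $P\to^*Q$, and $\red$ is closed under transparent contexts. Since $T\equiv T\otimes\circ$, we have $\vdash T$ if and only if $T\red\circ$.

It is convenient to have \emph{optional binders}. The expression $\Theta^?x.P$ may be read as $\Theta x.P$. If $x\fr P$, it may also be read as $P$. Distinct optional binders are read independently. In the next two lemmas, a statement about $\red$ means that for every reading of the left side there is a reading of the right side for which it holds.

\begin{lemma}\label{lem:binders}
Let $x\ne y$ and $\odot\in\{\parr,\seq\}$.
\begin{enumerate}
\item $\wen^?x.P\odot\wen^?x.Q\red\wen^?x.(P\odot Q)$ and $\Theta^?x.P\with\Theta^?x.Q\red\Theta^?x.(P\with Q)$.
\item $\wen^?x.P\red\new^?x.P$ and $\new^?x.P\parr\wen^?x.Q\red\new^?x.(P\parr Q)$.
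\item $\new^?x.(P\seq Q)\red\new^?x.P\seq\new^?x.Q$.
\item $\forall x.\Theta^?y.P\red\Theta^?y.\forall x.P$ and $\new^?x.\Theta^?y.P\red\Theta^?y.\new^?x.P$ and $\wen^?x.\wen^?y.P\red\wen^?y.\wen^?x.P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all optional binders on the left are absent, omit them on the right. Otherwise argue as follows.

(a) Use \emph{suspend}, \emph{with name}, or their left and right variants.

(b) The first statement is \emph{fresh}. In the second, use \emph{close} if both binders are present, and \emph{right wen} followed by \emph{fresh} if only $\wen$ is. If only $\new$ is present, use \emph{extrude new}, or \emph{tidy name} when $P\equiv\circ$.

(c) Use \emph{medial new}. If that instance is degenerate, omit the binder on a component congruent to $\circ$, and the two sides are congruent.

(d) If either binder is absent, the two sides can be read as the same formula. Otherwise use \emph{all name}, \emph{new wen} or equivariance.
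\end{proof}

The next lemma is the only place where \emph{select} is needed with $n>0$. It is also the reason for restricting to transparent contexts, since $\wen$ cannot be moved out of a factor of $\otimes$.

\begin{lemma}[Capture]\label{lem:capture}
If $P\red Q$, then $\Theta^?x.P\red\Theta^?x.Q$.
\end{lemma}

\begin{proof}
It suffices to treat a single step. If the binder on the left is present, use closure under transparent contexts. So assume that it is absent, and hence $x\fr P$. If also $x\fr Q$, omit the binder on the right.

Otherwise the step introduces the free variable $x$. Only \emph{select} can do so. Hence $P=\mathcal E\{\exists y.U\}$ and $Q=\mathcal E\{\wen\vec z.U\{t/y\}\}$, where $x$ is free in $U\{t/y\}$, is not among $\vec z$, and is not bound above the hole of $\mathcal E$. Since $x\fr P$, the variable $x$ is fresh for $\exists y.U$ and for all side formulae of $\mathcal E$. We may therefore apply \emph{select} with the list $x,\vec z$, and obtain
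\[
P\red\mathcal E\{\wen x.\wen\vec z.U\{t/y\}\}\red\wen x.Q\red\new x.Q .
\]
In the middle part, $\wen x$ moves outwards through $\mathcal E$. It passes $\parr$ and $\seq$ by \emph{left wen} or \emph{right wen}, and $\with$ by \emph{left name} or \emph{right name}. It passes $\forall$ by \emph{all name}, $\new$ by \emph{new wen}, and $\wen$ by equivariance.
\end{proof}

\subsection{Ideals and their products}

We recall what is needed about nominal sets~\cite{Pitts}. Finite type-preserving permutations of variables act on terms. They act elementwise on sets and by conjugation on functions. A set of variables \emph{supports} an object if every permutation that fixes those variables fixes the object. An object $e$ with a finite support has a least one, and $x\fr e$ means that $x$ lies outside it. For terms this agrees with the earlier notation. An object defined from finitely supported parameters, using only notions invariant under permutations, is supported by the union of their supports. The relations $\vdash$ and $\red$ are invariant.

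From now on, \emph{all sets of formulae, families and functions are required to be finitely supported}. For the objects that we construct, this follows from the principle just stated. We write $(x\,y)$ for the swap of two variables of the same type.

\begin{definition}
An \emph{ideal} is a set $I$ of formulae such that:
\begin{enumerate}[label=(I\arabic*)]
\item if $P\red Q$ and $Q\in I$, then $P\in I$;
\item if $P,Q\in I$, then $P\with Q\in I$;
\item if $P\in I$ and $x\fr I$, then $\forall x.P\in I$ and $\new x.P\in I$.
\end{enumerate}
\end{definition}

In (I3), $x$ may be free in $P$. It suffices to verify (I3) for the variables outside some finite set $Z$ that does not depend on $P$. Indeed, given $x\fr I$ and $P\in I$, choose $y\notin Z$ fresh for $I$ and $P$. Then $(x\,y)P\in I$ and $\forall x.P=\forall y.(x\,y)P$, and similarly for $\new$.

Let $\Prov$ be the set of provable formulae. For sets $X,Y$ and ideals $I,J$, put
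\begin{gather*}
X\parr Y=\{P\parr Q: P\in X,\ Q\in Y\},\qquad
X\Rightarrow J=\{Q: P\parr Q\in J\text{ for all }P\in X\},\\
I\seq J=\{R: R\red P\seq Q\text{ for some }P\in I,\ Q\in J\}.
\end{gather*}

\begin{lemma}\label{lem:ideals}
The sets $\Prov$, $X\Rightarrow J$ and $I\seq J$ are ideals. So is the intersection of any finitely supported set $\mathcal I$ of ideals.
\end{lemma}

\begin{proof}
Condition (I1) is immediate in each case. For $\Prov$, the three \emph{tidy} rules give (I2) and (I3).

For $X\Rightarrow J$, the \emph{external} rule gives (I2). For (I3), let $x$ be fresh for $X$ and $J$, and let $Q\in X\Rightarrow J$ and $P\in X$. Choose $y$ fresh for $X,J,P,Q$. Then $Q'=(x\,y)Q$ lies in $X\Rightarrow J$, and
\[
P\parr\forall x.Q=P\parr\forall y.Q'\red\forall y.(P\parr Q')\in J .
\]
For $\new$, use Lemma~\ref{lem:binders}(b) in place of \emph{extrude1}.

For $I\seq J$, use \emph{medial}, and use \emph{medial1} and \emph{medial new} with a variable fresh for $I$ and $J$. Where the instance would be degenerate, no rule is needed. For example, if $P\equiv U\equiv\circ$, then $(P\seq Q)\with(U\seq V)\equiv P\seq(Q\with V)$ and $\forall x.(P\seq Q)\equiv P\seq\forall x.Q$.

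For $\bigcap\mathcal I$, condition (I2) is immediate. Let $x\fr\mathcal I$, $P\in\bigcap\mathcal I$ and $I\in\mathcal I$. Choose $y$ fresh for $\mathcal I,I,P$. Then $(x\,y)P\in\bigcap\mathcal I\subseteq I$, so $\forall x.P=\forall y.(x\,y)P\in I$. The same argument applies to $\new$.
\end{proof}

Hence every set $X$ generates a least ideal $\gen X$, and $\Prov=\gen{\{\circ\}}$. Put $I\bullet J=\gen{I\parr J}$.

\begin{lemma}\label{lem:products}
On ideals, $\bullet$ and $\seq$ are monotone and associative with unit $\Prov$, and $\bullet$ is commutative. Moreover $\gen X\bullet\gen Y=\gen{X\parr Y}$, and
\[
I\bullet J\subseteq K\iff J\subseteq I\Rightarrow K,\qquad
(I\seq J)\bullet(I'\seq J')\subseteq(I\bullet I')\seq(J\bullet J').
\]
\end{lemma}

\begin{proof}
For an ideal $K$, the inclusion $X\parr Y\subseteq K$ is equivalent to $Y\subseteq X\Rightarrow K$. As $X\Rightarrow K$ is an ideal, we may replace $Y$ by $\gen Y$, and symmetrically $X$ by $\gen X$. This gives the equation and the equivalence. The monoid laws for $\bullet$ then follow from those for $\parr$.

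Both bracketings of $I\seq J\seq K$ consist of the formulae $R$ with $R\red P\seq Q\seq S$ for some $P\in I$, $Q\in J$, $S\in K$. The unit laws hold because $\circ\in\Prov$ and $T\red\circ$ for all $T\in\Prov$. Finally, \emph{sequence} shows that the generators of the left side of the last inclusion lie in its right side, which is an ideal.
\end{proof}

\subsection{Nominal quantifiers on ideals}

Let $(I_x)$ be a family of ideals, indexed by the variables $x$ of one type. `Almost all' means all but finitely many. Define
\[
[\Theta]x.I_x=\{R:\text{for almost all $x$, there are $P\in I_x$ and a reading with }R\red\Theta^?x.P\}.
\]
We shall use the following observation.
\begin{equation}\label{eq:some}
\text{If $x$ is fresh for the family and $P\in I_x$, then every reading of $\Theta^?x.P$ is in $[\Theta]x.I_x$.}
\end{equation}
To see this, let $S$ be such a reading, so that $x\fr S$. For any $y$ fresh for $S$ and the family, $S=(x\,y)S$ is a reading of $\Theta^?y.(x\,y)P$, and $(x\,y)P\in I_y$.

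\begin{lemma}\label{lem:nominal}
The set $[\Theta]x.I_x$ is an ideal, and is monotone in the family. Furthermore:
\begin{enumerate}
\item $[\wen]x.I_x\subseteq[\new]x.I_x$, and $[\Theta]x.I=I$ for a constant family;
\item $[\wen]x.I_x\odot[\wen]x.J_x\subseteq[\wen]x.(I_x\odot J_x)$ for $\odot\in\{\bullet,\seq\}$;
\item $[\new]x.I_x\bullet[\wen]x.J_x\subseteq[\new]x.(I_x\bullet J_x)$;
\item $[\new]x.(I_x\seq J_x)\subseteq[\new]x.I_x\seq[\new]x.J_x$;
\item $[\Theta]x.[\Theta']y.H_{x,y}\subseteq[\Theta']y.[\Theta]x.H_{x,y}$ whenever $\Theta=\new$ or $\Theta=\Theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity and (I1) are immediate, and (I2) follows from Lemma~\ref{lem:binders}(a). For (I3), let $y$ be fresh for the family, so that $y\fr I_x$ whenever $x\ne y$. If $R\red\Theta^?x.P$ with $P\in I_x$ and $x\ne y$, then Lemma~\ref{lem:binders}(d) gives $\forall y.R\red\Theta^?x.\forall y.P$, and $\forall y.P\in I_x$. The case of $\new y.R$ is the same.

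(a) The inclusion follows from Lemma~\ref{lem:binders}(b). For a constant family, $I\subseteq[\wen]x.I$ holds because $R$ is a reading of $\wen^?x.R$ whenever $x\fr R$. To get $[\new]x.I\subseteq I$, choose $x\fr I$ and use (I3) and (I1).

(b), (c) As the right sides are ideals, it suffices to consider $R\parr R'$ or $R\seq R'$, with $R$ and $R'$ in the two ideals on the left. For almost all $x$, the defining conditions for $R$ and $R'$ hold together. Now apply Lemma~\ref{lem:binders}(a) or (b).

(d) Let $R$ be in the left side. Choose $x$ fresh for both families such that $R\red\new^?x.S$ and $S\red P\seq Q$, with $P\in I_x$ and $Q\in J_x$. By Lemmas~\ref{lem:capture} and~\ref{lem:binders}(c),
\[
R\red\new^?x.(P\seq Q)\red\new^?x.P\seq\new^?x.Q .
\]
By \eqref{eq:some}, the two components lie in $[\new]x.I_x$ and $[\new]x.J_x$.

(e) Let $R$ be in the left side. Choose $x\fr H$ and $S\in[\Theta']y.H_{x,y}$ with $R\red\Theta^?x.S$. Then choose $y\fr H$, distinct from $x$, and $P\in H_{x,y}$ with $S\red{\Theta'}^?y.P$. By Lemmas~\ref{lem:capture} and~\ref{lem:binders}(d),
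\[
R\red\Theta^?x.{\Theta'}^?y.P\red{\Theta'}^?y.\Theta^?x.P .
\]
Apply \eqref{eq:some} to $x$, which is fresh for the family $H_{-,y}$, and then to $y$.
\end{proof}

\section{Candidates and the Admissibility of Co-rules}
\label{sec:candidates}

Ideals have no involutive negation. We obtain one by passing to pairs, as in~\cite{AK}, and then interpret every term.

\subsection{Pairs of ideals}

A \emph{pair} $A=(A^+,A^-)$ consists of ideals with $A^+\bullet A^-\subseteq\Prov$. Put $A\le B$ if $A^+\subseteq B^+$ and $B^-\subseteq A^-$. For an ideal $I$, let $I^\sharp=(I,\,I\Rightarrow\Prov)$. Let $\mathcal W$ be the set of formulae congruent to some $\wn P_1\parr\dots\parr\wn P_n$ with $n\ge0$. Define
\begin{align*}
\co A&=(A^-,A^+), &
A\otimes B&=\bigl(A^+\bullet B^+,\ (A^+\Rightarrow B^-)\cap(B^+\Rightarrow A^-)\bigr),\\
\one&=(\Prov,\Prov), &
A\seq B&=(A^+\seq B^+,\ A^-\seq B^-),\\
\oc A&=\gen{A^+\cap\mathcal W}^\sharp, &
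\new x.A_x&=\bigl([\wen]x.A_x^+,\ [\new]x.A_x^-\bigr),\\
&& \textstyle\bigwedge_iA_i&=\textstyle\bigl(\bigcap_iA_i^+,\ \gen{\bigcup_iA_i^-}\bigr).
\end{align*}
The operations $\parr$, $\wn$, $\wen$ and $\bigvee$ are their de Morgan duals.

\begin{lemma}\label{lem:pairs}
These operations yield pairs. Negation is an order-reversing involution that fixes $\one$ and commutes with $\seq$. The other operations are monotone, and $\bigwedge$ is the greatest lower bound. Furthermore:
\begin{enumerate}
\item $\otimes$ and $\seq$ are associative with unit $\one$, $\otimes$ is commutative, and $A\otimes B\le C$ if and only if $A\le\co B\parr C$;
\item $(A\seq B)\otimes(C\seq D)\le(A\otimes C)\seq(B\otimes D)$;
\item $\Theta x.A=A$ for a constant family, and $\new x.A_x\le\wen x.A_x$;
\item $\new x.A_x\odot\new x.B_x\le\new x.(A_x\odot B_x)$ for $\odot\in\{\otimes,\seq\}$;
\item $\Theta x.\Theta y.A_{x,y}=\Theta y.\Theta x.A_{x,y}$ and $\wen y.\new x.A_{x,y}\le\new x.\wen y.A_{x,y}$;
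\item $\oc A$ lies below each of $A$, $\one$, $\oc\oc A$ and $\oc A\otimes\oc A$; also $\one\le\oc\one$ and $\oc A\otimes\oc B\le\oc(A\otimes B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:products} freely. The product of the two components of $A\otimes B$ is contained in $B^+\bullet B^-$. That of $A\seq B$ is contained in $\Prov\seq\Prov=\Prov$. That of $\new x.A_x$ is contained in $[\new]x.\Prov=\Prov$, by Lemma~\ref{lem:nominal}(c) and (a). For $\bigwedge$, each $A_j^-$ lies in the ideal $(\bigcap_iA_i^+)\Rightarrow\Prov$. The other opening assertions follow directly from the definitions.

Unfolding the definitions, $A\otimes B\le C$ holds exactly when
\begin{equation}\label{eq:three}
A^+\bullet B^+\subseteq C^+,\qquad C^-\bullet A^+\subseteq B^-,\qquad C^-\bullet B^+\subseteq A^- .
\end{equation}
In particular, $(A\otimes B)^-\bullet A^+\subseteq B^-$.

(a) By \eqref{eq:three}, the condition $A\otimes B\le\co C$ is symmetric in $A,B,C$. This gives the equivalence. The negative component of either bracketing of $A\otimes B\otimes C$ is
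\[
((A^+\bullet B^+)\Rightarrow C^-)\cap((A^+\bullet C^+)\Rightarrow B^-)\cap((B^+\bullet C^+)\Rightarrow A^-).
\]
Also $(A\otimes\one)^-=(A^+\Rightarrow\Prov)\cap A^-=A^-$. The remaining laws are inherited from ideals.

(b) The first inclusion of \eqref{eq:three} is the last assertion of Lemma~\ref{lem:products}. The same assertion gives the second:
\[
\bigl((A\otimes C)^-\seq(B\otimes D)^-\bigr)\bullet(A^+\seq B^+)
\subseteq\bigl((A\otimes C)^-\bullet A^+\bigr)\seq\bigl((B\otimes D)^-\bullet B^+\bigr)\subseteq C^-\seq D^- .
\]
The third is symmetric.

(c), (e) Apply Lemma~\ref{lem:nominal}(a) and (e), respectively, in both components.

(d) For $\seq$, the positive component is Lemma~\ref{lem:nominal}(b), and the negative component is Lemma~\ref{lem:nominal}(d). For $\otimes$, the first inclusion of \eqref{eq:three} is Lemma~\ref{lem:nominal}(b). The second follows from Lemma~\ref{lem:nominal}(c):
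\[
[\new]x.(A_x\otimes B_x)^-\bullet[\wen]x.A_x^+\subseteq[\new]x.\bigl((A_x\otimes B_x)^-\bullet A_x^+\bigr)\subseteq[\new]x.B_x^- .
\]
The third is symmetric.

(f) We have $\one=\Prov^\sharp$ and $I^\sharp\otimes J^\sharp=(I\bullet J)^\sharp$. Also, $I^\sharp\le B$ holds as soon as $I\subseteq B^+$. So it suffices to check each inequality on the generators of the positive component. The set $\mathcal W$ contains $\circ$ and is closed under $\parr$, which gives the last two inequalities. The bounds $A$ and $\oc\oc A$ are immediate. The other two bounds hold because $R\red\circ$ and $R\red R\parr R$ for $R\in\mathcal W$. For the latter, use
$\wn P\red\wn\wn P\red\wn\wn P\parr\wn P\parr\wn P\red\wn P\parr\wn P$.
\end{proof}

\subsection{Candidates at all types}

An induction on formulae cannot interpret $\forall x.P$ in terms of all the instances $P\{t/x\}$, since these may be larger than $\forall x.P$. We therefore fix the range of each quantifier in advance.

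\begin{definition}
For $\tau\in\mathcal T\cup\{o\}$, define by induction the set $D_\tau$ of \emph{candidates}. Each candidate $d$ has an underlying term $|d|$ of type $\tau$.
\begin{itemize}
\item $D_\iota$ is the set of terms of type $\iota$, and $|t|=t$.
\item $D_o$ consists of all $(P,A)$ such that $A$ is a pair, $P\in A^-$ and $\co P\in A^+$. The underlying term is $P$.
\item $D_{\sigma\to\tau}$ consists of all $(t,f)$ such that $f\colon D_\sigma\to D_\tau$ is finitely supported and $|f(d)|=t\,|d|$ for every $d$. The underlying term is $t$.
\end{itemize}
\end{definition}

Since $A^+\bullet A^-\subseteq\Prov$, we have:
\begin{equation}\label{eq:test}
\text{if $(P,A)\in D_o$ and $R\in A^+$, then $\vdash R\parr P$.}
\end{equation}

Let $n$ be an atom, or a variable applied to zero or more terms. Its \emph{generic candidate} $\widehat n$ is defined by induction on its type. At type $\iota$ it is $n$. At type $o$ it is $(n,(\gen{\{\co n\}},\gen{\{n\}}))$, which is a candidate by \emph{atomic interaction}. At a function type it is $(n,\,d\mapsto\widehat{n\,|d|})$.

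An \emph{environment} $\rho$ assigns to each variable $x$ a candidate of its type, equal to $\widehat x$ for almost all $x$. Let $|\rho|$ be the substitution $x\mapsto|\rho(x)|$. We define a candidate $\sem t\rho$, with underlying term $t|\rho|$, by induction on $t$ before terms are identified.

Variables are interpreted by $\rho$, other terms of type $\iota$ by $t|\rho|$, and $p(\vec t\,)$ by the generic candidate of $p(\vec t\,)|\rho|$. Application is interpreted by applying the function component. The function component of $\sem{\lambda x.t}\rho$ is $d\mapsto\sem t\rho[x\mapsto d]$. For a formula $P$, write $\val P\rho$ for the pair in $\sem P\rho$. The unit, negation, operators and exponentials are interpreted by the corresponding operations on pairs, with $\with$ and $\oplus$ as binary meet and join. For $x$ of type $\tau$, put
\[
\val{\forall x.P}\rho=\bigwedge_{d\in D_\tau}\val P\rho[x\mapsto d],\qquad
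\val{\new x.P}\rho=\new y.\val P\rho[x\mapsto\widehat y\,],
\]
and dually for $\exists$ and $\wen$.

\begin{lemma}[Candidates]\label{lem:candidates}
Each $\sem t\rho$ is a candidate with underlying term $t|\rho|$. It depends only on the values of $\rho$ at the free variables of $t$, and respects the identifications between terms. Moreover, $\sem{t\{s/x\}}\rho=\sem t\rho[x\mapsto\sem s\rho]$.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $t$. All families and functions that arise are defined from $t$ and $\rho$, so they are finitely supported. The cases for variables, first-order terms, predicate symbols, application, abstraction and the unit are immediate. The set $D_o$ is closed under $(P,A)\mapsto(\co P,\co A)$. This covers negation, and leaves only one member of each dual pair of connectives to check. Let $(P,A)$ and $(Q,B)$ be candidates.

\emph{Seq.} We have $P\seq Q\in A^-\seq B^-$ and $\co P\seq\co Q\in A^+\seq B^+$.

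\emph{Times.} We have $\co P\parr\co Q\in A^+\bullet B^+$. For $R\in A^+$, \emph{switch} and \eqref{eq:test} give
\[
R\parr(P\otimes Q)\red(R\parr P)\otimes Q\red Q\in B^- .
\]
So $P\otimes Q\in A^+\Rightarrow B^-$, and symmetrically $P\otimes Q\in B^+\Rightarrow A^-$.

\emph{With.} By (I2), $P\with Q\in\gen{A^-\cup B^-}$. By \emph{left} and \emph{right}, $\co P\oplus\co Q\in A^+\cap B^+$.

\emph{Exponential.} Since $\wn\co P\red\wn\co P\parr\co P\red\co P$, we have $\wn\co P\in A^+\cap\mathcal W$. Let $R\in A^+\cap\mathcal W$. Apply $\oc U\parr\wn V\to\oc U\parr\wn\wn V\to\oc(U\parr\wn V)$ to each component of $R$, and then use \eqref{eq:test}. This gives $\oc P\parr R\to^*\oc(P\parr R)\to^*\oc\circ\to\circ$. So the ideal $\{\oc P\}\Rightarrow\Prov$ contains $\gen{A^+\cap\mathcal W}$, which says that $\oc P\in(\oc A)^-$.

In the two quantifier cases, rename the bound variable $x$ to be fresh for $\rho$, and let $P$ be the body after the substitution $|\rho|$. The induction hypothesis gives a candidate $(P\{|d|/x\},A_d)$ for every $d\in D_\tau$.

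\emph{All.} Let $A=\bigwedge_dA_d$. For every $d$, \emph{select} gives $\exists x.\co P\red\co P\{|d|/x\}\in A_d^+$. Hence $\exists x.\co P\in A^+$. Choose $y$ fresh for $A$ and $P$. Then $P\{y/x\}\in A_{\widehat y}^-\subseteq A^-$, so (I3) gives $\forall x.P=\forall y.P\{y/x\}\in A^-$.

\emph{New.} For almost all $y$, we have $\new x.P=\new y.P\{y/x\}$ with $P\{y/x\}\in A_{\widehat y}^-$. Hence $\new x.P\in[\new]y.A_{\widehat y}^-$. In the same way, $\wen x.\co P\in[\wen]y.A_{\widehat y}^+$.

Dependence on free variables only, invariance under $\alpha$-conversion and the substitution equation follow by structural induction on $t$. Indeed, the value of a bound variable ranges over a collection that depends on neither $t$ nor $\rho$. The substitution equation gives invariance under $\beta$. Invariance under $\eta$ holds because a candidate of function type is determined by its term and its function. De Morgan's laws hold by the definition of the dual operations and by Lemma~\ref{lem:pairs}.
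\end{proof}

\subsection{Soundness and the proof of the main theorem}

\begin{lemma}[Soundness]\label{lem:sound}
If $P\to^*Q$ in the symmetric extension, then $\val Q\rho\le\val P\rho$ for every $\rho$.
\end{lemma}

\begin{proof}
Letters in brackets refer to Lemma~\ref{lem:pairs}. Congruent formulae have the same pair, by (a), (e) and duality. Contexts act monotonically, and negation reverses the order. So it suffices to check each rule, other than the co-rules, at the root.

\emph{Multiplicatives.} By (a), $\one\le\co A\parr A$, which covers \emph{identity} and \emph{atomic interaction}. Also $\co A\otimes(A\parr B)\le B$. Multiplying by $C$ and using (a) again gives $(A\parr B)\otimes C\le A\parr(B\otimes C)$, which is \emph{switch}. The rule \emph{sequence} is the dual of (b).

\emph{Meets and joins.} By (a), the map $C\mapsto B\parr C$ is a right adjoint, so it preserves meets. This gives \emph{external} and \emph{extrude1}. In each of \emph{tidy}, \emph{tidy1}, \emph{medial}, \emph{medial1}, \emph{with name} and \emph{all name}, the conclusion is a meet. The premise lies below each member of that meet, by monotonicity. The rules \emph{left} and \emph{right} hold because a join is an upper bound.

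\emph{Nominal quantifiers.} Part (c) gives \emph{vacuous}, \emph{tidy name} and \emph{fresh}, and (e) gives \emph{new wen}. Part (d) gives \emph{medial new}, and its dual gives both cases of \emph{suspend}. By (d),
\[
\new x.(A_x\parr B_x)\otimes\new x.\co{B_x}\le\new x.\bigl((A_x\parr B_x)\otimes\co{B_x}\bigr)\le\new x.A_x ,
\]
and by (a) this is \emph{close}. By (c), \emph{extrude new} and the left and right variants of \emph{suspend} and \emph{with name} are special cases, with one constant family, of rules already checked.

\emph{Select.} Let $\rho'$ differ from $\rho$ only at $\vec z$. These variables are not free in $\exists x.P$, so Lemma~\ref{lem:candidates} gives
\[
\val{P\{t/x\}}\rho'=\val P\rho'[x\mapsto\sem t\rho']\le\val{\exists x.P}\rho'=\val{\exists x.P}\rho .
\]
By monotonicity of $\wen$ and (c), $\val{\wen\vec z.P\{t/x\}}\rho\le\val{\exists x.P}\rho$.

\emph{Exponentials.} By (f), $\oc(A\parr B)\otimes\oc\co B\le\oc A$, and by (a) this is the first rule. The second is $\one\le\oc\one$. The other three are dual to $\oc A\le\one$, $\oc A\le\oc A\otimes A$ and $\oc A\le\oc\oc A$.
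\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Suppose that $P\to^*\circ$ in the symmetric extension. Let $\rho$ be the environment $x\mapsto\widehat x$, so that $|\rho|$ is the identity, and let $A=\val P\rho$. By Lemma~\ref{lem:candidates}, $(P,A)$ is a candidate. By Lemma~\ref{lem:sound}, $\one\le A$, so $\circ\in\Prov\subseteq A^+$. By \eqref{eq:test}, $\vdash\circ\parr P$, and hence $\vdash P$.
\end{proof}

\section{Decidability of First-Order Proof Search}
\label{sec:decide}

By Corollary~\ref{cor:first}, unrestricted vacuous binders would also repair \MAV{1}. They are avoided in~\cite{HTAC} because they make proof search infinite. We check that \emph{select} does not have this defect.

\begin{proposition}\label{prop:decide}
Without function symbols, provability in \MAV{1^+}, and hence in \MAV{1} with cut, is decidable.
\end{proposition}

\begin{proof}
We bound the size of every formula in a derivation with conclusion $P_0$, ignoring steps between congruent formulae.

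On $\{2\}\cup[4,\infty)$, let $p*q=2^{\log_2p\,\log_2q}$. Let $p\dotplus q$ be $p+q$ if $p,q\ge4$, and $\max(p,q)$ otherwise. Both operations are associative and commutative with unit $2$. Define a weight by $w(\circ)=2$, $w(\alpha)=w(\co\alpha)=4$ and
\begin{gather*}
w(P\parr Q)=w(P)*w(Q),\qquad w(P\otimes Q)=w(P\seq Q)=w(P)\dotplus w(Q),\\
w(P\with Q)=w(P\oplus Q)=2w(P)w(Q),\\
w(\forall x.P)=w(\exists x.P)=2w(P),\qquad w(\Theta x.P)=\max(4,w(P)).
\end{gather*}
The weight respects $\equiv$ and substitution, and equals $2$ exactly on the formulae congruent to $\circ$. No premise weighs more than its conclusion, for the following reasons.
\begin{itemize}
\item For \emph{sequence} we need $(p\dotplus q)*(u\dotplus v)\ge(p*u)\dotplus(q*v)$. If $p,q\ge4$ or $u,v\ge4$, use $(p+q)*r\ge p*r+q*r$. Otherwise the claim is an equality, or has the form $p*v\ge p+v$ with $p,v\ge4$. The case $q=2$ covers \emph{switch}.
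\item For \emph{medial} we need $(p\dotplus q)(u\dotplus v)\ge pu+qv$. This is clear if $p,q\ge4$ or $u,v\ge4$. The other non-degenerate cases have the form $pv\ge2p+2v$ with $p,v\ge4$.
\item For \emph{external} and \emph{extrude1}, use $(2pq)*s=s\,(p*s)(q*s)$ and $(2p)*s=s\,(p*s)$.
\item Non-degenerate instances of \emph{medial1} and \emph{medial new} preserve the weight. The remaining rules are immediate from monotonicity.
\end{itemize}
An \emph{external} step has $s\ge4$, so it lowers the weight by at least $1$. This remains true in a context, since on $[4,\infty)$ each operation grows at least as fast as its argument. Hence a derivation has at most $w(P_0)$ \emph{external} steps.

Let $e(P)$ count the occurrences of $\exists$ and $\wen$ in $P$. Define $m(P)$ to be $0$ on literals and the unit. It takes the maximum at $\seq$ and the sum at the other binary operators. It adds $1$ at $\new$ and ignores the other quantifiers. Without function symbols, \emph{select} replaces one $\exists$ by at most one $\wen$. The rule \emph{fresh} lowers $e$ by $1$ and raises $m$ by at most $1$, and \emph{external} at most doubles each count. No other rule raises either count. So $m+e\le2^{w(P_0)}(m(P_0)+e(P_0))$ throughout the derivation.

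Delete redundant units using $\equiv$. Then every node other than a nominal binder weighs at least $1$ more than each of its children, and a nominal binder weighs no less than its child. So a branch of the syntax tree has at most $w$ nodes of the first kind, and at most $m+e$ nominal binders. This bounds the size of formulae computably. Up to $\equiv$, and up to renaming the variables and constants that do not occur in $P_0$, the search space is therefore finite and can be explored effectively.
\end{proof}

\section{Conclusion}

Cut is not admissible in \MAV{1}, because an existential witness may need a private name before any binder for that name is in scope. Letting \emph{select} create the binder repairs the system without changing what is provable with cut. With this rule, cut and all co-rules are admissible at every order, with or without exponentials. In particular, this answers the second-order question of~\cite{HTAC}.

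Several questions remain. Our proof establishes admissibility, and gives neither a terminating system of local proof reductions nor a bound on the size of cut-free proofs. Proposition~\ref{prop:decide} gives no tight complexity bound and does not cover function symbols, so the PSPACE and NEXPTIME upper bounds stated in~\cite{HTAC} remain to be examined for \MAV{1^+}. Results on process embeddings that rely on cut elimination for \MAV{1} should also be rechecked against the new rule. By Corollary~\ref{cor:first}, uses of cut elimination whose conclusion contains no $\exists$ are unaffected.

\begin{thebibliography}{99}

\bibitem{AM}
M.~Acclavio and G.~Manara.
Proof nets for PiL (full version). arXiv:2605.14476, 2026.

\bibitem{AMM}
M.~Acclavio, G.~Manara and F.~Montesi.
Formulas as processes, deadlock-freedom as choreographies (extended version). arXiv:2501.08928, 2025.

\bibitem{AK}
R.~Atkey and W.~Kokke.
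A semantic proof of generalised cut elimination for deep inference.
\emph{Electronic Notes in Theoretical Informatics and Computer Science} 4 (MFPS XL), 2024. arXiv:2404.06233.

\bibitem{BM}
D.~Baelde and D.~Miller.
Least and greatest fixed points in linear logic. In \emph{LPAR}, 2007.

\bibitem{Barr}
M.~Barr.
\emph{$*$-Autonomous Categories}, with an appendix by P.-H.~Chu.
Lecture Notes in Mathematics 752, Springer, 1979.

\bibitem{Gabbay}
M.~J.~Gabbay.
Semantics out of context: nominal absolute denotations for first-order logic and computation. arXiv:1305.6291, 2013.

\bibitem{Girard}
J.-Y.~Girard.
Linear logic. \emph{Theoretical Computer Science} 50, 1987.

\bibitem{Guglielmi}
A.~Guglielmi.
A system of interaction and structure. \emph{ACM Transactions on Computational Logic} 8(1), 2007.

\bibitem{NEL}
A.~Guglielmi and L.~Stra{\ss}burger.
A system of interaction and structure V: the exponentials and splitting.
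\emph{Mathematical Structures in Computer Science} 21(3), 2011.

\bibitem{Horne}
R.~Horne.
The consistency and complexity of multiplicative additive system virtual.
\emph{Scientific Annals of Computer Science} 25(2), 2015.

\bibitem{HTAC}
R.~Horne, A.~Tiu, B.~Aman and G.~Ciobanu.
De Morgan dual nominal quantifiers modelling private names in non-commutative logic.
\emph{ACM Transactions on Computational Logic} 20(4), article 22, 2019. arXiv:1602.06043.

\bibitem{Okada}
M.~Okada.
Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic.
\emph{Theoretical Computer Science} 227, 1999.

\bibitem{Pitts}
A.~M.~Pitts.
\emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge University Press, 2013.

\bibitem{Prawitz}
D.~Prawitz.
Hauptsatz for higher order logic. \emph{Journal of Symbolic Logic} 33, 1968.

\bibitem{Roversi}
L.~Roversi.
A deep inference system with a self-dual binder which is complete for linear lambda calculus.
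\emph{Journal of Logic and Computation} 26(2), 2016.

\bibitem{MLL2}
L.~Stra{\ss}burger.
Some observations on the proof theory of second order propositional multiplicative linear logic. In \emph{TLCA}, 2009.

\bibitem{Takahashi}
M.~Takahashi.
A proof of cut-elimination theorem in simple type-theory.
\emph{Journal of the Mathematical Society of Japan} 19, 1967.

\bibitem{Tiu}
A.~Tiu.
A system of interaction and structure II: the need for deep inference.
\emph{Logical Methods in Computer Science} 2(2), 2006.

\end{thebibliography}

\end{document}
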